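\documentclass{amsart}

\usepackage[margin=95pt]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}

\title[Bounds independent of $S$]
{$S$-unit equations in any number of terms : sharp bounds independent of $S$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the nondegenerate solutions of an $S$-unit equation in $n$ unknowns form at most $(2n)!/(n+1)!$ clusters, of diameter bounded independently of the coefficients. This number does not depend on $S$, and is best possible up to a factor exponential in $n$. We also show that Evertse's bound of $2^n$ subspaces for almost all such equations is exactly optimal for $n\ge 18$. The lower bound previously known was $n$.
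\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\Gamma$ be a subgroup of $(\C^*)^n$ of finite rank $r=\dim_\Q \Gamma\otimes\Q$, for instance the group of $n$-tuples of $S$-units in a number field. Given nonzero complex numbers $a_1,\ldots,a_n$, consider the equation
\begin{equation}\label{main-eq}
a_1x_1+a_2x_2+\cdots+a_nx_n=1,\qquad \overline{x}=(x_1,\ldots,x_n)\in\Gamma .
\end{equation}
A solution is \emph{nondegenerate} if no nonempty subsum on the left vanishes. Evertse, Schlickewei and Schmidt \cite{ESS} bounded the number of such solutions in terms of $n$ and $r$, and Amoroso and Viada \cite{AV} lowered their bound to $(8n)^{4n^4(n+r+1)}$. The rank cannot be removed from these estimates. Indeed, Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} have shown that, for a fixed large $n$, the number of solutions can grow exponentially with $r$.

For a long time, the heights of the solutions could be bounded in general only for $n=2$, by Baker's method. When $|S|\le 3$, Vojta \cite{Voj} treated $n=3$ and Bajpai and Bennett \cite{BB} treated $n=4$, the latter by \emph{matching} terms that have comparable size at every place. Effective results for all $n$ and $S$ were announced in December 2026; see \cite{OAI} and \cite{Bac}. We neither use nor improve these. Our subject is a question that height bounds do not answer: how much of the solution set of \eqref{main-eq} can be controlled in terms of $n$ alone?

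For $n=2$, there is a classical answer. Call two tuples of coefficients \emph{equivalent} if their coordinatewise quotient lies in $\Gamma$. Evertse, Gy\H{o}ry, Stewart and Tijdeman \cite{EGST} proved that, outside finitely many equivalence classes, an $S$-unit equation in two unknowns has at most two solutions, however large $S$ may be. No statement of this shape holds for $n\ge3$. For example, each solution of $u+v=1$ gives a solution $(u,v,1)$ of $ax_1+ax_2+(1-a)x_3=1$, for every $a$. Later work has therefore counted subspaces containing the solutions.

In this example, however, the solutions remain at a bounded distance from one another as $a$ varies. They can be matched, in the spirit of \cite{BB}. Our main result shows that this is the only way in which the rank can enter.

\begin{theorem}\label{thm-main}
Let $\Gamma\subset(\C^*)^n$ be a group of finite rank $r$. There is a finite set $F\subset\Gamma$ such that, for every choice of $a_1,\ldots,a_n\in\C^*$, the nondegenerate solutions of \eqref{main-eq} are contained in a union of at most
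\[
\frac{(2n)!}{(n+1)!}<4^n\, n!
\]
translates $\overline{x}F$, with $\overline{x}\in\Gamma$. If $\Gamma$ is finitely generated, the same holds with $\binom{n+1}{2}^r$ translates.
\end{theorem}

Passing to a subgroup turns this into a bound for the number of solutions.

\begin{cor}\label{cor-index}
Every finitely generated group $\Gamma\subset(\C^*)^n$ has a subgroup of finite index in which each equation \eqref{main-eq} has at most $(2n)!/(n+1)!$ nondegenerate solutions.
\end{cor}

Both bounds in Theorem \ref{thm-main} have the correct shape. Write $B(n,r)$ for the least number of translates that suffices for all finitely generated groups of rank at most $r$, and put $B(n)=\max_r B(n,r)$.

\begin{theorem}\label{thm-lower}
We have
\[
(4/3)^n\,n!\le B(n)<4^n\,n! \quad (n\ge12)
\qquad\mbox{and}\qquad
(n/6)^{r/2}\le B(n,r)\le n^{2r}\quad(1\le r\le n).
\]
The lower bounds are already attained by groups of rational $S$-units.
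\end{theorem}

Let us return to subspaces. Evertse and Gy\H{o}ry \cite{EG} showed that, outside finitely many classes, the $S$-unit solutions of \eqref{main-eq} lie in at most $2^{(n+1)!}$ proper subspaces. For nondegenerate solutions, Evertse \cite{Ev} obtained the following.

\begin{theorem}[Evertse, 2004]\label{thm-Ev}
Let $\Gamma\subset(\C^*)^n$ have finite rank. For all tuples of coefficients outside finitely many equivalence classes, the nondegenerate solutions of \eqref{main-eq} lie in a union of at most $2^n$ proper linear subspaces of $\C^n$.
\end{theorem}

He also gave examples that require $n$ subspaces. We close this gap: for large $n$, not one of the $2^n$ subspaces can be spared.

\begin{theorem}\label{thm-sub}
Let $n\ge18$. There are a finite set $S$ of primes and infinitely many inequivalent equations \eqref{main-eq} with rational coefficients whose nondegenerate solutions in rational $S$-units cannot be covered by fewer than $2^n$ proper linear subspaces of $\C^n$. For every $n\ge4$, the same is true with $2^n-n-1$ in place of $2^n$.
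\end{theorem}

The proof of Theorem \ref{thm-main} starts from the vanishing minors of a matrix of solutions, an idea that goes back to \cite{EGST} and \cite{EG}. If the solutions are far apart, the whole configuration moves in a one-parameter family, as in \cite{Ev}. We are then led to count the integer vectors $(e_i)$ for which given functions $f_i(t)$, multiplied by $t^{e_i}$, satisfy a linear relation. Zannier \cite{Za} and Evertse and Zannier \cite{EZ} studied such function field equations by means of Wronskians, and the quantity $\binom{n+1}{2}^r$ already appears in their work. The new ingredient is a count based only on orders of vanishing at $t=0$, which leads to the Catalan numbers.

The paper is arranged as follows. Section \ref{series} contains this count, and Section \ref{secmain} the proof of Theorem \ref{thm-main}. We prove Theorem \ref{thm-lower} in Section \ref{lower}, and Theorem \ref{thm-sub} in Sections \ref{sub1} and \ref{sub2}. In Section \ref{newman}, we treat the problem of Newman that motivated \cite{BB}, for which the analogue of $B(n)$ can be found exactly.

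\section{Relations among Shifted Laurent Series}\label{series}

Throughout the paper, we write $m=n+1$ and $[m]=\{1,\ldots,m\}$. Fix nonzero series $f_1,\ldots,f_m\in\C((t))$. We call $e\in\Z^m$ a \emph{pattern} for these series if there are $c_1,\ldots,c_m\in\C^*$ such that
\begin{equation}\label{relation}
c_1t^{e_1}f_1+\cdots+c_mt^{e_m}f_m=0,
\end{equation}
with no proper nonempty subsum equal to zero.

\begin{prop}\label{count}
There are at most $(2n)!/(n+1)!$ patterns with $e_m=0$. At most $\binom{m}{2}^r$ of these lie in any given affine subspace of $\Q^m$ of dimension $r$.
\end{prop}

\begin{proof}
Suppose that $e_i$ is given for each $i$ in a nonempty set $I\subset[m]$. Let $V(I)$ be the $\C$-span of the series $t^{e_i}f_i$ with $i\in I$, and let $O(I)\subset\Z$ be the set of orders at $t=0$ of the nonzero elements of $V(I)$. By Gaussian elimination,
\[
|O(I)|=\dim V(I)\le|I|.
\]
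Adding the same integer to all the $e_i$, which we call a \emph{shift}, translates $O(I)$ by that integer.

Call a partition of $I$ \emph{separated} if the sets $O(B)$ attached to its blocks $B$ are pairwise disjoint. Say that $e$ is \emph{linked on $I$} if the only separated partition of $I$ is the one with a single block. Every pattern is linked on $[m]$. Otherwise, the subsums of \eqref{relation} over the blocks would be nonzero series of distinct orders, and could not add up to zero. It is therefore enough to count linked vectors.

Let $C_k=(2k)!/(k!\,(k+1)!)$ be the $k$-th Catalan number. We show by induction on $k$ that, if $|I|=k+1$, then up to shifts at most $k!\,C_k$ vectors of $\Z^I$ are linked on $I$. This is clear for $k=0$. Let $k\ge1$, fix $p\in I$, and let $e$ be linked on $I$, with $e_p=0$. Choose a separated partition of $I\setminus\{p\}$ with as many blocks as possible. Then $e$ is linked on each block, since replacing a block by a separated partition of it leaves the whole partition separated.

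We claim that the blocks can be numbered $B_1,\ldots,B_q$ so that
\begin{equation}\label{meet}
O(B_l)\cap O(J_l)\ne\emptyset \quad (1\le l\le q),\qquad\mbox{where }\; J_l=\{p\}\cup B_1\cup\cdots\cup B_{l-1}.
\end{equation}
Indeed, if no unused block could serve as $B_l$, then $J_l$ and the unused blocks would form a separated partition of $I$.

The set $O(J_l)$ contains the disjoint sets $O(B_1),\ldots,O(B_{l-1})$, while
\[
\dim V(J_l)\le 1+\dim V(B_1)+\cdots+\dim V(B_{l-1}).
\]
It follows that $O(J_l)$ has at most one further element. Since the partition is separated, \eqref{meet} forces this element to exist and to lie in $O(B_l)$. Thus, if we know $e$ on $J_l$, and know $e$ on $B_l$ up to a shift, at most $|B_l|$ values of that shift are possible.

We now sum over ordered partitions of $I\setminus\{p\}$, with $b_l=|B_l|$. By the inductive hypothesis, the number of possibilities for $e$ is at most
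\[
\sum_{q\ge1}\;\sum_{\substack{b_1+\cdots+b_q=k\\ b_l\ge1}}\frac{k!}{b_1!\cdots b_q!}\prod_{l=1}^q b_l\,(b_l-1)!\,C_{b_l-1}
\;=\;k!\sum_{q\ge1}\;\sum_{\substack{b_1+\cdots+b_q=k\\ b_l\ge1}}\;\prod_{l=1}^qC_{b_l-1}\;=\;k!\,C_k .
\]
The last equality holds because $C(z)=\sum C_kz^k$ satisfies $C(z)=1/(1-zC(z))$. Taking $k=n$ proves the first assertion.

For the second, we may assume that $e_m=0$ on the given affine subspace $W$. We use induction on $r=\dim W$, the case $r=0$ being trivial. Partition $[m]$ by placing $i$ and $j$ in the same block when $e_i-e_j$ is constant on $W$. If $r\ge1$, there are at least two blocks. Pick an index $i(B)$ in each block $B$. As $e$ runs over the integer points of $W$, we have $O(B)=e_{i(B)}+O_B$, for a fixed set $O_B$ of at most $|B|$ integers. If $e$ is linked on $[m]$, there are distinct blocks $B$ and $B'$ with
\[
e_{i(B)}-e_{i(B')}\in O_{B'}-O_B .
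\]
The left side is not constant on $W$. Hence the linked vectors in $W$ lie on at most
$\sum_{\{B,B'\}}|B|\,|B'|\le\binom m2$
affine subspaces of dimension $r-1$, and the induction is complete.
\end{proof}

\section{Equations in $n$ Unknowns}\label{secmain}

\subsection{Technical Preliminaries}

The only Diophantine input to Theorem \ref{thm-main} is the following qualitative consequence of \cite[Theorem 1.1]{ESS}.

\begin{theorem}[Evertse, Schlickewei and Schmidt, 2002]\label{thm-ESS}
Let $G\subset\C^*$ be a group of finite rank and let $k\ge2$. There is a finite set $R\subset G$ with the following property. If $y_1+\cdots+y_l=0$, where $l\le k$, each $y_i$ lies in $G$ and no proper nonempty subsum vanishes, then $y_i/y_j\in R$ for all $i$ and $j$.
\end{theorem}

Let $G$ be the group generated by $-1$ and the coordinates of the elements of $\Gamma$. It has finite rank, and it is finitely generated if $\Gamma$ is. Take $R$ as in Theorem \ref{thm-ESS} with $k=m!$, enlarged so that it contains $1$ and is stable under negation and inversion.

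Given elements $\overline{x}_1,\ldots,\overline{x}_N$ of $\Gamma$, let $X=(x_{ji})$ be the $N\times m$ matrix whose $j$-th row is $(\overline{x}_j,1)$. For integer matrices $\lambda$ and $e$ of the same size, we write $X^\lambda=\prod x_{ji}^{\lambda_{ji}}$ and $\lambda\cdot e=\sum\lambda_{ji}e_{ji}$. Let $\epsilon_{ji}$ be the matrix with a $1$ in position $(j,i)$ and zeros elsewhere.

\begin{lemma}\label{deform}
Suppose that $\overline{x}_1,\ldots,\overline{x}_N$ are nondegenerate solutions of the same equation \eqref{main-eq}. There is a set $\cL$ of $N\times m$ matrices with entries in $\{0,\pm1\}$, containing $\epsilon_{1m},\ldots,\epsilon_{Nm}$, such that
\begin{enumerate}
\item[(i)] $X^\lambda\in R$ for all $\lambda\in\cL$;
\item[(ii)] if $e$ is an integer matrix orthogonal to $\cL$, then there are nonzero $f_1,\ldots,f_m\in\C(t)$ for which every row of $e$ is a pattern.
\end{enumerate}
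\end{lemma}

\begin{proof}
Put $a_m=-1$. The vector $(a_1,\ldots,a_m)$ lies in the kernel of $X$, so that the rank $\rho$ of $X$ satisfies $1\le\rho\le n$. Each minor of size $\rho+1$ is a vanishing sum of at most $m!$ terms $\pm X^\mu$, where the $\mu$ are matrices of zeros and ones. Split each such sum into minimal vanishing subsums. Let $\cL$ consist of the $\epsilon_{jm}$ and of the differences $\mu-\mu'$ arising from two terms of the same subsum. Then (i) follows from Theorem \ref{thm-ESS}.

Let $e$ be orthogonal to $\cL$ and put $X(t)=(x_{ji}t^{e_{ji}})$. In passing from $X$ to $X(t)$, all the terms of one of our subsums are multiplied by the same power of $t$. The minors of $X(t)$ of size $\rho+1$ therefore vanish identically.

Choose a nonsingular $\rho\times\rho$ submatrix of $X=X(1)$. Set $f_i=a_i$ for the columns $i$ outside it, and determine the other $f_i$ by Cramer's rule, so that
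\[
x_{j1}t^{e_{j1}}f_1+\cdots+x_{jm}t^{e_{jm}}f_m=0
\]
for the $\rho$ chosen rows $j$. Since $X(t)$ has rank $\rho$, this relation holds for all $j$. Each $f_i$ is regular at $t=1$, and $f_i(1)=a_i$ by uniqueness of the solution there. As $\overline{x}_j$ is nondegenerate, no proper nonempty subsum of the relation vanishes at $t=1$. In particular, none vanishes identically.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

Let $B$ be either of the two bounds in the theorem, and put $N=B+1$. It suffices to find a finite set $F\subset\Gamma$ with the following property:
\begin{equation}\label{pair}
\mbox{among any $N$ nondegenerate solutions of one equation \eqref{main-eq}, two have quotient in $F$.}
\end{equation}
Indeed, we may then assume that $1\in F=F^{-1}$. A maximal set of nondegenerate solutions with mutual quotients outside $F$ has at most $B$ elements, and the corresponding translates of $F$ cover all the nondegenerate solutions. Let us then take $N$ such solutions, with $X$ and $\cL$ as in Lemma \ref{deform}.

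\medskip
\textbf{Case 1:} $B=(2n)!/(n+1)!$. By Lemma \ref{deform} and Proposition \ref{count}, every rational matrix orthogonal to $\cL$ has two equal rows. A vector space over $\Q$ is not a finite union of proper subspaces, so there are fixed indices $j\ne k$ such that rows $j$ and $k$ agree throughout $\cL^\perp$. This means that $\epsilon_{ji}-\epsilon_{ki}$ lies in the $\Q$-span of $\cL$ for each $i$.

The number of possible sets $\cL$ is finite and depends only on $n$. Hence there are positive integers $d$ and $d'$, depending only on $n$, such that
\begin{equation}\label{explicitF}
(x_{ji}/x_{ki})^d \;\mbox{ is a product of at most $d'$ elements of } R \qquad (1\le i\le n).
\end{equation}
This confines $\overline{x}_j/\overline{x}_k$ to a finite set, and proves \eqref{pair}.

\medskip
\textbf{Case 2:} $\Gamma$ is finitely generated and $B=\binom m2^r$. Identify the elements of $\Gamma^N$ with their matrices, and consider the groups
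\[
\Delta=\{Y\in\Gamma^N : Y^\lambda=1\mbox{ for all }\lambda\in\cL\},\qquad
\Delta_{jk}=\{\overline{y}_j/\overline{y}_k : Y\in\Delta\}\quad(j\ne k).
\]
We claim that some $\Delta_{jk}$ is finite. If not, each of the maps $\Delta\otimes\Q\to\Gamma\otimes\Q$ induced by $Y\mapsto \overline{y}_j/\overline{y}_k$ is nonzero. We can then choose $Y\in\Delta$ for which all the quotients $\overline{y}_j/\overline{y}_k$ have infinite order. As $G$ is finitely generated, there is a homomorphism $\varphi:G\to\Z$ that is nonzero on at least one coordinate of each of these quotients. The matrix $e=(\varphi(y_{ji}))$ has $N$ distinct rows, and these span a space of dimension at most $r$. Moreover, $\lambda\cdot e=\varphi(Y^\lambda)=0$ for all $\lambda\in\cL$. By Lemma \ref{deform}, this contradicts Proposition \ref{count}.

There are only finitely many possibilities for $\cL$ and for the values $X^\lambda$, $\lambda\in\cL$. These data determine $X$ up to multiplication by an element of $\Delta$. For a suitable pair $j\ne k$, they therefore determine $\overline{x}_j/\overline{x}_k$ up to the finite group $\Delta_{jk}$. This proves \eqref{pair}, and with it Theorem \ref{thm-main}.

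\medskip
To deduce Corollary \ref{cor-index}, recall that a finitely generated abelian group is residually finite. Some subgroup of finite index thus meets $FF^{-1}$ only in the identity, and it meets each translate of $F$ in at most one point.

\section{Equations with Many Clusters}\label{lower}

The upper bounds in Theorem \ref{thm-lower} follow from Theorem \ref{thm-main}, since $\binom{n+1}{2}\le n^2$. For the lower bounds, we let $t$ run through large powers of $2$. We construct equations depending on $t$, together with $M$ nondegenerate solutions in a fixed group, whose mutual quotients leave every finite set as $t\to\infty$. Whatever $F$ may be, such solutions eventually require $M$ translates of $F$.

\subsection{A family with linear coefficients}

Let $m\ge3$. The equation
\begin{equation}\label{family}
(t+1)x_1+(t+2)x_2+\cdots+(t+m)x_m=0
\end{equation}
takes the form \eqref{main-eq} upon division by $-(t+m)x_m$. Call $e\in\Z^m$ \emph{admissible} if the set of its entries is $\{0,1,\ldots,k\}$ for some $k\ge0$, and each of the values $0$ and $k$ occurs at least twice. We refer to $e_i$ as the \emph{level} of $i$. With $\tau$ an indeterminate, put
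\[
L_e=\Big\{c\in\Q^m : \sum_{i=1}^m c_i\,\tau^{e_i}(\tau+i)=0\Big\}.
\]
Each $c\in L_e$ gives a solution $x_i=c_it^{e_i}$ of \eqref{family}.

\begin{lemma}\label{admissible}
Let $e$ be admissible. For all $c\in L_e$ outside finitely many proper subspaces of $L_e$, no proper nonempty subsum of $\sum c_i\tau^{e_i}(\tau+i)$ is the zero polynomial.
\end{lemma}

\begin{proof}
Suppose first that $k\ge1$. Let $Z\subset[m]$ consist of two indices of level $0$, two of level $k$, and one of each level in between. The $k+3$ corresponding polynomials have degree at most $k+1$, and so are linearly dependent.

We claim that any nontrivial relation among them involves all of $Z$. The lowest and highest powers of $\tau$ must cancel, so the lowest and highest levels present each contribute two terms. Two polynomials of the same level are independent, and hence these levels are $0$ and $k$. If an intermediate level $j$ were absent, the terms below it would have degree at most $j$ and those above it would be divisible by $\tau^{j+1}$. The former would then give a relation not involving level $k$, which we have just excluded. This proves the claim. When $k=0$, any set $Z$ of three indices has the same property.

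Now suppose that the subsum over a set $J\subset[m]$ vanishes for all $c\in L_e$. By the claim, each $Z$ is contained in $J$ or in its complement. Fix an index $i_0$ of level $0$. Every index lies in some $Z$ that contains $i_0$, and so $J$ is empty or equal to $[m]$.
\end{proof}

For each admissible $e$, choose $c$ as in Lemma \ref{admissible}. Let $S$ consist of $2$ and the primes occurring in the coordinates of these vectors. For large $t$, we obtain one nondegenerate $S$-unit solution of \eqref{family} for each $e$. Two distinct admissible vectors do not differ by a shift, so the quotients of the normalized solutions leave every finite set. Hence $B(n)$ is at least the number of admissible vectors.

Let $j!\,g_j$ be the number of ordered partitions of a set of $j$ elements. Then $g_0=g_1=1$, and considering the first block gives $g_j\ge g_{j-1}+g_{j-2}/2$. By induction, $g_j\ge(4/3)^{j-1}$. Counting only those $e$ with exactly two indices at each extreme level, we find that
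\[
B(n)\ge\frac{m!}{4}\,g_{m-4}\ge\frac{(n+1)!}{4}\left(\frac43\right)^{n-4}\ge\left(\frac43\right)^n n!\qquad(n\ge12).
\]

\subsection{Groups of small rank}

Let $1\le r\le n$. The tuples of powers of $2$ with $x_r=x_{r+1}=\cdots=x_n$ form a group of rank $r$. In this group, the permutations of $t,\ldots,t^r$ give $r!$ positive solutions of
\[
x_1+\cdots+x_{r-1}+\frac{x_r+\cdots+x_n}{n-r+1}=t+t^2+\cdots+t^r,
\]
whence $B(n,r)\ge r!$.

Next, write $n=b_1+\cdots+b_r$ with each $b_l\ge\lfloor n/r\rfloor$, and put
\[
d_\nu=(n+1)^\nu,\qquad P_b(z)=\prod_{\nu=1}^b\left(1-t^{-d_\nu}z\right).
\]
For nonzero rational numbers $w_1,\ldots,w_r$ with sum $1$, the equation
\begin{equation}\label{blocks}
\sum_{l=1}^r w_l\left(1-P_{b_l}(z_l)\right)=1
\end{equation}
has the form \eqref{main-eq} in the $n$ unknowns $z_l^j$, $1\le j\le b_l$. As the $z_l$ run over powers of $2$, these unknowns run over a group of rank $r$. Taking each $z_l$ to be a root of $P_{b_l}$ gives $b_1\cdots b_r$ solutions, and it remains to arrange that they are nondegenerate.

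At the root $z=t^{d_\kappa}$, the term of degree $j$ in $P_b(z)$ is $(-1)^j(s_j+s_{j-1})$. Here, $s_j$ is the $j$-th elementary symmetric function of the $b-1$ numbers $t^{d_\kappa-d_\nu}$ with $\nu\ne\kappa$, and $s_b=0$. The degrees in $t$ of $s_0,\ldots,s_{\kappa-1}$ increase strictly from $0$ and stay below $nd_\kappa$. After this, the degree falls by at least $nd_\kappa$ at each step. Thus $s_0,\ldots,s_{b-1}$ have distinct degrees, and are linearly independent Laurent polynomials. It follows that no nonempty subsum of the terms with $j\ge1$ vanishes when $t$ is large.

At each of our solutions, every nonempty subsum on the left of \eqref{blocks} is therefore a nonzero linear form in $w_1,\ldots,w_r$. We choose the $w_l$ so that none of these forms vanishes, and conclude that $B(n,r)\ge\lfloor n/r\rfloor^r$. Multiplying our two bounds gives
\[
B(n,r)^2\ge r!\,\left(\frac{n}{2r}\right)^r\ge\left(\frac n6\right)^r,
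\]
which completes the proof of Theorem \ref{thm-lower}.

\section{Evertse's Bound : preliminaries}\label{sub1}

We prove Theorem \ref{thm-sub} using the family \eqref{family}, with $m\ge5$ and $t>m^2$. Let $H\subset\C^m$ be the hyperplane that it defines. Projection to the first $n$ coordinates identifies $H$ with $\C^n$, so we must bound from below the number of hyperplanes of $H$ needed to cover the nondegenerate solutions. For admissible $e$, let $W_e\subset H$ be the complex span of the vectors $(c_it^{e_i})$ with $c\in L_e$.

\begin{lemma}\label{choiceS}
There is a finite set $S$ of primes such that the following holds for all large powers $t$ of $2$. If at most $2^n$ hyperplanes of $H$ cover the nondegenerate $S$-unit solutions of \eqref{family}, then each $W_e$ is contained in one of them. Moreover, these equations fall into infinitely many equivalence classes.
\end{lemma}

\begin{proof}
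For each admissible $e$, put $d=\dim L_e$. By successively avoiding finitely many proper subspaces, choose a list of $2^nd$ vectors of $L_e$ that satisfy the conclusion of Lemma \ref{admissible}, any $d$ of which are linearly independent. Let $S$ consist of $2$ and the primes occurring in all these vectors. For large $t$, the corresponding solutions are nondegenerate. One of the hyperplanes contains $d$ of the solutions attached to $e$, and hence contains $W_e$.

Equivalent equations have the same set of quotients of nondegenerate solutions, and this set is finite by Theorem \ref{thm-ESS}. The quotient of two solutions attached to different $e$ leaves every finite set as $t\to\infty$. Each class thus occurs for only finitely many $t$.
\end{proof}

Every hyperplane of $H$ is cut out by an equation
\begin{equation}\label{hyper}
\sum_{i=1}^m v_i\,(t+i)\,x_i=0,
\end{equation}
where $v\in\C^m$ is not a constant vector. We are free to \emph{normalize} $v$, by scaling it and adding a constant. Say that $e$ \emph{fits} $v$ if this hyperplane contains $W_e$. Put
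\[
\mu_i=\frac{t}{t+i}\qquad\mbox{and}\qquad Q_i=(\mu_i,v_i)\in\C^2 .
\]
The $\mu_i$ are distinct, and $1/2<\mu_i<1$. By a \emph{line}, we mean a polynomial of degree at most one, or its graph.

\begin{lemma}\label{lines}
If $e$ fits $v$, then there are lines $\ell_0,\ldots,\ell_k$ such that $Q_i$ lies on $\ell_{e_i}$ for every $i$, and
\begin{equation}\label{chain}
\ell_j(1)=\ell_{j+1}(0)\qquad(0\le j<k).
\end{equation}
\end{lemma}

\begin{proof}
The linear form $c\mapsto\sum v_i(t+i)t^{e_i}c_i$ vanishes on the kernel of $c\mapsto\sum c_i\tau^{e_i}(\tau+i)$. It is therefore induced by a linear form on $\C[\tau]$, which we write as $\tau^j\mapsto\psi_jt^j$. Comparing coefficients of $c_i$, we obtain
$v_i=(1-\mu_i)\psi_{e_i}+\mu_i\psi_{e_i+1}$.
We may thus take $\ell_j(x)=(1-x)\psi_j+x\psi_{j+1}$.
\end{proof}

We will work with admissible vectors of three types. The zero vector is of \emph{type I}. The vectors of \emph{type II} are the indicator vectors of the sets $I\subset[m]$ with $2\le|I|\le m-2$; there are $2^m-2m-2$ of them.

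Vectors of type III are defined when $m\ge19$. In this range,
\[
4m\sum_{j=0}^4\binom mj<2^m .
\]
For $m=19$ this reads $382736<524288$, and the left side grows by a factor less than $2$ when $m$ increases by $1$. We may therefore choose, one after another, subsets $D_0=\emptyset,D_1,\ldots,D_{2m}$ of $[m]$ whose symmetric differences satisfy
\begin{equation}\label{code}
5\le|D_j\,\triangle\, D_k|\le m-5\qquad(j\ne k).
\end{equation}
For $1\le k\le 2m$, put $i=\lceil k/2\rceil$, $A=D_k\setminus\{i\}$ and $B=[m]\setminus(D_k\cup\{i\})$. The vector equal to $0$ on $A$, to $1$ at $i$ and to $2$ on $B$ is of \emph{type III}, and we denote it by $(A,i,B)$. We have $|A|,|B|\ge4$, and each $i$ is the middle index of exactly two such vectors.

Let $\cE$ be the list consisting of the vector of type I, written twice, all the vectors of type II and, if $m\ge19$, all those of type III. Its length is $2^m$ when $m\ge19$, and $2^m-2m$ otherwise.

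\section{Evertse's Bound : the covering argument}\label{sub2}

In view of Lemma \ref{choiceS}, both parts of Theorem \ref{thm-sub} are consequences of the next result.

\begin{prop}\label{two}
At most two members of the list $\cE$ fit any given nonconstant $v$.
\end{prop}

We begin with the vectors of type II.

\begin{lemma}\label{typeII}
Suppose that the vectors of type II attached to distinct sets $I$ and $J$ both fit a nonconstant $v$. Then $I\,\triangle\, J$ is either a singleton or all of $[m]$. Further, $v$ can be normalized so that every $Q_i$ lies on one of the two lines
\begin{equation}\label{theta}
\theta(1-x)\qquad\mbox{and}\qquad(1-\theta)x,
\end{equation}
for some real $\theta$ with $1/2\le\theta<1$.
\end{lemma}

\begin{proof}
By symmetry, we may assume that $|J\setminus I|\le|I\setminus J|$. By Lemma \ref{lines}, after adding a constant to $v$, we have
\[
v_i=\begin{cases}\alpha(\mu_i-1)&(i\notin I),\\ \beta\mu_i&(i\in I),\end{cases}
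\qquad\qquad
v_i+c=\begin{cases}\alpha'(\mu_i-1)&(i\notin J),\\ \beta'\mu_i&(i\in J),\end{cases}
\]
for certain constants $c,\alpha,\beta,\alpha',\beta'$ with $(\alpha,\beta)\ne(0,0)$. Thus
\begin{align}
c+(\alpha-\alpha')(\mu_i-1)&=0\qquad(i\notin I\cup J),\label{c00}\\
c+(\beta-\beta')\mu_i&=0\qquad(i\in I\cap J),\label{c11}\\
c+\beta\mu_i-\alpha'(\mu_i-1)&=0\qquad(i\in I\setminus J),\label{c10}\\
c+\alpha(\mu_i-1)-\beta'\mu_i&=0\qquad(i\in J\setminus I).\label{c01}
\end{align}
If one of these equations holds for two indices, then it holds identically in $\mu_i$.

\medskip
\textbf{Case 1:} $|J\setminus I|\ge2$. From \eqref{c10} and \eqref{c01}, we have $\beta=\alpha'=-c$ and $\alpha=\beta'=c$, so that $c\ne0$. Each of \eqref{c00} and \eqref{c11} now reads $\mu_i=1/2$, which is false for every $i$. Hence $I$ and $J$ are complementary. Since $\beta=-\alpha$, scaling gives \eqref{theta} with $\theta=1/2$.

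\medskip
In the remaining cases $|J\setminus I|\le1$. As $J$ and $[m]\setminus I$ each have at least two elements, the sets $I\cap J$ and $[m]\setminus(I\cup J)$ are both nonempty.

\medskip
\textbf{Case 2:} one of these two sets has at least two elements. Then \eqref{c00} and \eqref{c11} give $c=0$, $\alpha=\alpha'$ and $\beta=\beta'$. It follows that $\beta\mu_j=\alpha(\mu_j-1)$ for every $j\in I\,\triangle\, J$. This can hold for only one $j$, and scaling gives \eqref{theta} with $\theta=\mu_j$.

\medskip
\textbf{Case 3:} $[m]\setminus(I\cup J)=\{p\}$ and $I\cap J=\{q\}$. Then $J\setminus I$ is a singleton $\{s\}$, and $|I\setminus J|=m-3\ge2$. From \eqref{c10}, we have $\beta=\alpha'=-c$. Equations \eqref{c00} and \eqref{c11} then give $\alpha=ct/p$ and $\beta'=cq/t$; in particular, $c\ne0$. Substituting in \eqref{c01}, we find that
\[
t(p-s)+p(s-q)=0 .
\]
This is impossible, since $p\ne s$ and $t>m^2$.
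\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
First note that three vectors of type II cannot fit $v$. If they did, Lemma \ref{typeII} would give three subsets of $[m]$, each of cardinality $1$ or $m$, one of which is the symmetric difference of the other two. No such subsets exist for $m\ge5$.

If a vector $(A,i,B)$ of type III fits $v$, we write $\ell_A$ and $\ell_B$ for its lines $\ell_0$ and $\ell_2$. By \eqref{chain},
\begin{equation}\label{middle}
v_i=(1-\mu_i)\,\ell_A(1)+\mu_i\,\ell_B(0).
\end{equation}

\medskip
\textbf{Case 1:} the vector of type I fits $v$. We normalize $v$ so that $v_i=\mu_i$ for all $i$. Any line through two of the $Q_i$ is then $y=x$. A vector of type II cannot fit, by \eqref{chain}. Neither can one of type III, since \eqref{middle} would give $\mu_i=1-\mu_i$. Only the two copies of the zero vector remain.

\medskip
\textbf{Case 2:} some $(A,i,B)$ fits $v$, with $\ell_A=\ell_B$. By \eqref{middle}, this line is not constant, and we normalize it to be $y=x$. Then $Q_i=(\mu_i,1-\mu_i)$ is the only one of our points that is not on $y=x$. If $(A',i',B')$ also fits, each of $\ell_{A'}$ and $\ell_{B'}$ contains at least three points of $y=x$ and so equals it. This forces $i'=i$, and thus at most two vectors of type III fit.

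Suppose that a vector of type II fits. The line of the level that does not contain $i$ is $y=x$. The other line passes through $Q_i$ and, by \eqref{chain}, through $(0,1)$ or $(1,0)$. It is therefore $y=1-x$. This line contains no $Q_j$ with $j\ne i$, whereas each level has at least two indices. We have a contradiction, and so no vector of type II fits.

\medskip
\textbf{Case 3:} neither of the preceding cases occurs. We first show that at most one vector of type III fits. Suppose that $(A,i,B)$ and $(A',i',B')$ are two such vectors. By \eqref{code},
\[
|A\cap A'|+|B\cap B'|\ge3\qquad\mbox{and}\qquad|A\cap B'|+|B\cap A'|\ge3 .
\]
Since two points determine a line, the first inequality gives $\ell_A=\ell_{A'}$ or $\ell_B=\ell_{B'}$, and the second gives $\ell_A=\ell_{B'}$ or $\ell_B=\ell_{A'}$. Each combination implies that $\ell_A=\ell_B$ or $\ell_{A'}=\ell_{B'}$, which returns us to Case 2.

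It remains to exclude the possibility that one vector $(A,i,B)$ and two vectors of type II fit $v$. Normalize $v$ as in Lemma \ref{typeII}. As $|A|,|B|\ge3$, each of $\ell_A$ and $\ell_B$ is one of the lines \eqref{theta}, and they are distinct. According to the order in which they occur, \eqref{middle} gives
\[
v_i=0\qquad\mbox{or}\qquad v_i=(1-\mu_i)(1-\theta)+\mu_i\theta>\mu_i\theta .
\]
On the other hand, $Q_i$ itself lies on one of the lines \eqref{theta}. Thus $v_i$ equals $\theta(1-\mu_i)$ or $(1-\theta)\mu_i$, and in either event $0<v_i\le\mu_i\theta$. This contradiction proves the proposition, and hence Theorem \ref{thm-sub}.
\end{proof}

\section{Newman's Problem : any number of terms}\label{newman}

Newman asked whether the number of representations $N=2^a3^b+2^c+3^d$ is bounded. Tijdeman and Wang \cite{TW} proved that there are at most four for large $N$, and Bajpai and Bennett \cite{BB} showed that $N\ge131082$ suffices. The number four is attained by $N=2^a+3^b$, where two representations come from splitting $2^a$ and two from splitting $3^b$. Up to matching, then, there are only two representations.

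This count persists for every $S$, and extends to any number of terms. Since only the constant term of the equation varies, a simple direct argument replaces Proposition \ref{count}.

\begin{prop}\label{prop-newman}
Let $G\subset\C^*$ be a group of finite rank, let $k\ge1$, and put $M=\binom{k-1}{\lfloor(k-1)/2\rfloor}$. There is a finite set $F\subset G$ with the following property. Among any $M+1$ nondegenerate representations of the same number as a sum $u_1+\cdots+u_k$ of elements of $G$, there are two whose terms can be ordered so that $u_i/u_i'\in F$ for all $i$. The number $M$ cannot be lowered, even when $G$ is generated by $2$.
\end{prop}

\begin{proof}
Subtract the first representation from each of the others, and split each difference into minimal vanishing subsums. Form a graph on the $(M+1)k$ terms by joining any two that occur in a common subsum. We apply Theorem \ref{thm-ESS} to the group generated by $G$ and $-1$. It shows that the quotient of two terms in the same connected component lies in a finite set $F$ depending only on $G$ and $k$.

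By nondegeneracy, each subsum contains terms from both of the representations involved. Every component therefore meets every representation. If there are $q$ components, each representation thus determines a composition of $k$ into $q$ positive parts. There are $\binom{k-1}{q-1}\le M$ such compositions, so two representations determine the same one. We pair their terms within each component.

For the last assertion, take $q=\lfloor(k-1)/2\rfloor+1$ and $N=t+t^2+\cdots+t^q$, with $t$ a large power of $2$. Given a composition $(k_1,\ldots,k_q)$ of $k$, split each $t^l$ into $k_l$ powers of $2$ by repeated halving. As $t\to\infty$, no two of the resulting $M$ representations can be paired with bounded quotients.
\end{proof}

\section{Concluding remarks}

The only ineffective step in the proof of Theorem \ref{thm-main} is the appeal to Theorem \ref{thm-ESS}. For the bound $(2n)!/(n+1)!$, condition \eqref{explicitF} describes $F$ directly in terms of $R$, so that any effective form of Theorem \ref{thm-ESS} makes $F$ computable. Our arguments give no new height bounds, and in particular they do not solve the six-term equation left open in \cite{BB}.

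We have not determined the exponential rate of growth of $B(n)/n!$, which lies between $4/3$ and $4$. The constant $(2n)!/(n+1)!$ is not always exact: for $n=2$ it equals $4$, while \cite{EGST} gives two clusters for $S$-units. Finally, the condition $n\ge18$ in Theorem \ref{thm-sub} is used only to find sets satisfying \eqref{code}, and we do not know the least $n$ for which $2^n$ subspaces are needed.

\begin{thebibliography}{99}

\bibitem{AV} F. Amoroso and E. Viada, \emph{Small points on subvarieties of a torus}, Duke Math. J. 150 (2009), 407--442.

\bibitem{Bac} F. Baccetti, \emph{The Skolem problem in arbitrary order and positivity for simple recurrences}, arXiv:2612.33319.

\bibitem{BB} P. Bajpai and M. A. Bennett, \emph{Effective $S$-unit equations beyond $3$ terms: Newman's conjecture}, arXiv:2308.05162.

\bibitem{BSSZ} T. F. Bloom, W. Sawin, C. Schildkraut and D. Zhelezov, \emph{The sum-product conjecture is false for real numbers}, arXiv:2605.28781.

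\bibitem{Ev} J.-H. Evertse, \emph{Linear equations with unknowns from a multiplicative group whose solutions lie in a small number of subspaces}, Indag. Math. 15 (2004), 347--355; arXiv:math/0312235.

\bibitem{EG} J.-H. Evertse and K. Gy\H{o}ry, \emph{On the numbers of solutions of weighted unit equations}, Compositio Math. 66 (1988), 329--354.

\bibitem{EGST} J.-H. Evertse, K. Gy\H{o}ry, C. L. Stewart and R. Tijdeman, \emph{On $S$-unit equations in two unknowns}, Invent. Math. 92 (1988), 461--477.

\bibitem{ESS} J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. 155 (2002), 807--836.

\bibitem{EZ} J.-H. Evertse and U. Zannier, \emph{Linear equations with unknowns from a multiplicative group in a function field}, Acta Arith. 133 (2008), 159--170; arXiv:math/0401231.

\bibitem{OAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, 11 December 2026.

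\bibitem{TW} R. Tijdeman and L. Wang, \emph{Sums of products of powers of given prime numbers}, Pacific J. Math. 132 (1988), 177--193.

\bibitem{Voj} P. Vojta, \emph{Integral points on varieties}, Ph.D. thesis, Harvard University, 1983.

\bibitem{Za} U. Zannier, \emph{On the integer solutions of exponential equations in function fields}, Ann. Inst. Fourier 54 (2004), 849--874.

\end{thebibliography}

\end{document}
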